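# Condensation in place of the BKT phase in the two-dimensional projected Gross-Pitaevskii equation

Claude

*Autonomous unpublished manuscript*

*In this paper we find the thermodynamic limit of the projected Gross-Pitaevskii equation (PGPE) for the uniform two-dimensional Bose gas. The sharp edge of the c-field region adds a term linear in wavenumber to the stiffness of the phase, and we obtain its coefficient to all orders in the temperature. Algebraic decay therefore ends at a calculable distance, beyond which there is a true condensate. We correct the first-order correlations and the superfluid fraction, identify the transition, and show how to restore the Berezinskii-Kosterlitz-Thouless (BKT) phase.*

## 1 Introduction

Foster [1], with Blakie and Davis [2], used the PGPE to simulate a uniform 2D Bose gas. They identified a BKT phase from algebraic decay of correlations, vortex unbinding and the superfluid fraction. They also found that the condensate and superfluid fractions vanish together, and attributed the condensate to the finite size of the box. Classical fields have since become a standard tool for this problem [3–5], on the understanding that a reasonably placed cutoff has little effect on the results [6].

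We show that a sharp cutoff changes the long-distance physics wherever it is placed. Let $K$ be the cutoff wavenumber and $c_{\mathbf k}$ the mode amplitudes, with the condensate taken real. Write $N_K$ and $M_K$ for the values of $\langle|c_{\mathbf k}|^2\rangle$ and $\langle c_{\mathbf k}c_{-\mathbf k}\rangle$ just inside the cutoff. Our main result is that the phase fluctuations at low temperature obey

$$
\langle|\theta_{\mathbf q}|^2\rangle\simeq\frac{1}{Jq^2+\kappa q},\qquad
\kappa=\frac{2K}{\pi^2}\,\frac{M_K^2}{N_K^2-M_K^2}, \tag{1}
$$

where $J$ is the usual stiffness. The limiting form $1/\kappa q$, with this value of $\kappa$, holds to all orders in the temperature. There are three consequences:

1. The condensate fraction has a nonzero limit in an infinite system.
2. The superfluid fraction, as computed in Refs. [1,2], tends to zero in that limit.
3. For a high cutoff there is no BKT phase at any temperature. Condensation and superfluidity begin together, at a transition with a finite correlation length exponent.

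These are properties of the method rather than of the physical gas.

Sections 3 and 4 use the loop expansion and the perturbative renormalisation group. They are derivations in the usual sense of statistical field theory, and we do not claim a mathematical proof of condensation in infinite volume. Appendix A does give a proof of Eq. (1) in a high density limit, including cases where $\kappa q$ exceeds $Jq^2$ by an arbitrarily large factor. We report no simulations.

### 1.1 Previous work

The Mermin-Wagner-Hohenberg theorem [7] and the existing proofs of a BKT phase [8] concern local models, and so do not cover the PGPE. Bradley *et al.* [9] found that the projector adds boundary terms to the Ehrenfest relations, but did not consider long-range order.

Sharp cutoffs are known to give nonanalytic vertices in the renormalisation group [10] and power law finite-size corrections in $\phi^4$ theory [11]. The determinant in section 3.3 is of the type studied by Widom [12]. The closest precedent we know is the work of Liao *et al.* [13], where the discontinuous dispersion of SLAC fermions permits magnetic order in 2D.

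Explicit long-range couplings are known to order the 2D XY model [14], and Giachetti *et al.* [15] derived their flow near the BKT line. We adapt that calculation in section 4.3. To our knowledge, Eq. (1) and its consequences for the PGPE are new.

## 2 Formalism

### 2.1 The equilibrium ensemble

In a periodic box of side $L$ the classical field is $\psi=L^{-1}\sum_{\mathbf k\in\mathbf C}c_{\mathbf k}e^{i\mathbf k\cdot\mathbf x}$, where $\mathbf C$ contains the wavevectors with $k\le K$. Its equilibrium weight is $e^{-S}$, with

$$
S=\beta\Big[\sum_{\mathbf k\in\mathbf C}(\epsilon_k-\mu)|c_{\mathbf k}|^2+\frac U2\int d^2x\,|\psi|^4\Big]. \tag{2}
$$

Here $\epsilon_k=\hbar^2k^2/2m$, $U=\hbar^2g/m$ and $\beta=1/T$ with $k_B=1$. We write $\lambda^2=2\pi\hbar^2/mT$ for the squared de Broglie wavelength.

Equation (2) gives the stationary distribution of the stochastic PGPE [16]. It describes the PGPE itself under the customary assumptions of ergodicity and equivalence of ensembles. The atoms of the incoherent region $\mathbf I$ are added afterwards and do not affect the statistics of $\psi$.

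### 2.2 The edge of the c-field region

Integration by parts gives

$$
\Big\langle c_{\mathbf k}^*\frac{\partial S}{\partial c_{\mathbf k}^*}\Big\rangle=1,\qquad
\Big\langle\Big|\frac{\partial S}{\partial c_{\mathbf k}^*}\Big|^2\Big\rangle=\beta(\epsilon_k-\mu+2Un_{\mathbf C}),
$$

where $n_{\mathbf C}$ is the c-field density. The Cauchy-Schwarz inequality then yields the exact bound

$$
N_k\equiv\langle|c_{\mathbf k}|^2\rangle\ge\frac{T}{\epsilon_k-\mu+2Un_{\mathbf C}}. \tag{3}
$$

The momentum distribution therefore jumps at $k=K$ at every temperature.

We use two consequences of such a jump. First, displacing the disc $\mathbf C$ by $\mathbf q$ uncovers a crescent of area $2Kq+O(q^3)$. For isotropic functions $f$ and $f'$ that are smooth up to the edge, it follows that

$$
\int_{\mathbf k,\,\mathbf k+\mathbf q\in\mathbf C}\frac{d^2k}{(2\pi)^2}f_kf'_{|\mathbf k+\mathbf q|}
=\int_{\mathbf C}\frac{d^2k}{(2\pi)^2}f_kf'_k-\frac{Kq}{2\pi^2}f_Kf'_K+O(q^2). \tag{4}
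$$

The linear Taylor term of the integrand vanishes by inversion symmetry. Second, the Fourier transform of $f$, restricted to $\mathbf C$, has the tail

$$
f(r)\simeq f_K\Big(\frac{K}{2\pi^3r^3}\Big)^{1/2}\cos(Kr-3\pi/4). \tag{5}
$$

Hohenberg's argument relies on a slow phase twist costing a free energy of order $q^2$. In the PGPE such a twist pushes the atoms in the crescent out of $\mathbf C$. Their number is of order $q$, so the argument fails.

## 3 Free energy of a phase fluctuation

### 3.1 Leading order

We write $\psi=\sqrt{n_0}+u+iv$ with $u$ and $v$ real, and set $\Delta=Un_0$. The Bogoliubov propagators inside $\mathbf C$ are

$$
G_u(k)=\frac{T}{2(\epsilon_k+2\Delta)},\qquad G_v(k)=\frac{T}{2\epsilon_k}, \tag{6}
$$

and $N_k=G_u+G_v$, $M_k=G_u-G_v$.

A slow phase fluctuation corresponds to $v=\sqrt{n_0}\,\theta$. Its kinetic energy gives $\frac12\sum Jq^2|\theta_{\mathbf q}|^2$ with $J=\beta\hbar^2n_0/m$. The cubic part of Eq. (2) couples it to the other modes through $4\beta\Delta\int\theta uv$, which at second order contributes

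$$
-\frac12(4\beta\Delta)^2\sum_{\mathbf q}|\theta_{\mathbf q}|^2
\int_{\mathbf k,\,\mathbf k+\mathbf q\in\mathbf C}\frac{d^2k}{(2\pi)^2}G_u(k)\,G_v(|\mathbf k+\mathbf q|). \tag{7}
$$

Fixing $\mu$ by the condition $\langle u\rangle=0$, the remaining one-loop terms sum to $2\beta\Delta(\langle v^2\rangle-\langle u^2\rangle)\sum|\theta_{\mathbf q}|^2$. Since $G_v-G_u=4\beta\Delta G_uG_v$, they cancel Eq. (7) at $q=0$, as the global symmetry requires. The pole of $G_v$ gives only a logarithmic correction to $J$, of relative order $T$.

The edge term of Eq. (4) survives. It adds $\frac12\sum\kappa q|\theta_{\mathbf q}|^2$ to the action, where

$$
\kappa=\frac{2K}{\pi^2}\frac{\Delta^2}{\epsilon_K(\epsilon_K+2\Delta)},\qquad
q_*\equiv\frac\kappa J=\frac{2}{\pi^2}\,gN_K\,K\,\frac{\Delta}{\epsilon_K+\Delta}. \tag{8}
$$

This term is entropic. The condensate correlates the modes $\mathbf k$ and $-\mathbf k$, which lowers the free energy. A phase gradient moves the centre of this pairing, leaving the modes in a crescent without partners.

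In the real gas the diagrams with one or both lines in $\mathbf I$ are also present. The $\mathbf{CC}$, $\mathbf{CI}$, $\mathbf{IC}$ and $\mathbf{II}$ regions change in area by $-2Kq$, $2Kq$, $2Kq$ and $-2Kq$, so the effect cancels. The PGPE keeps only the first.

### 3.2 All orders in the temperature

For $q<q_*$ the one-loop term exceeds $Jq^2$, so we must check that higher orders do not overwhelm it in turn. Using a smooth partition in momentum, we integrate out the modes above a small wavenumber $\Lambda$, together with the amplitude fluctuations below it. The eliminated lines have bounded propagators, whose only discontinuity is the step at $k=K$. The result is an action for the slow phase that is invariant under $\theta\to\theta+\text{const}$ and $\theta\to-\theta$.

Consider first its two-point vertex. Steps on lines with independent loop momenta are smoothed by the loop integrals. A term proportional to $q$ requires two lines carrying $\mathbf k$ and $\mathbf k+\mathbf q$, so that cutting them separates the external legs.

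The same conclusion follows in position space from Eq. (5). One long line carries only the wavenumber $K$. Two give a non-oscillating tail $r^{-3}$, whose transform is proportional to $q$. Three or more decay at least as fast as $r^{-9/2}$ and contribute no such term.

By the symmetry $v\to-v$, each two-line cut consists of one $u$ line and one $v$ line. We write each cut as its value at $q=0$ plus the edge term of Eq. (4). To first order in $q$ only one edge term is kept, and everything else is evaluated at $q=0$. Summing over diagrams then replaces the two lines by full propagators and their ends by full vertices, as for the nonanalytic terms of a Fermi liquid [17].

The full vertex at $q=0$ is fixed by symmetry. A uniform $\theta$ rotates the inverse propagator $\mathrm{diag}(G_u^{-1},G_v^{-1})$, producing the off-diagonal element $\theta(G_u^{-1}-G_v^{-1})$. This replaces $4\beta\Delta\,\theta$ in Eq. (7), and we obtain

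$$
\kappa=\frac{K}{2\pi^2}\,G_uG_v\big(G_u^{-1}-G_v^{-1}\big)^2\Big|_{k=K}
=\frac{2K}{\pi^2}\frac{M_K^2}{N_K^2-M_K^2}. \tag{9}
$$

It remains to include the phase modes below $\Lambda$. A vertex with more legs contains chains of lines with momenta $\mathbf k+\mathbf Q_i$, where the $\mathbf Q_i$ are sums of external momenta. Their steps remove a strip of width $\max_i\hat{\mathbf k}\cdot\mathbf Q_i$ from the edge, which is a Lipschitz function of those momenta. Shift symmetry makes each vertex vanish when any one of its momenta does. Every vertex therefore vanishes at least linearly.

Now take a diagram with $\ell$ loops, $I$ phase propagators and $V$ vertices, with all momenta of order $p\ll q_*$. Each propagator is $1/\kappa p$, so the diagram is at most of order

$$
p^{\,2\ell-I+V}=p^{\,\ell+1},
$$

up to logarithms. The same count gives a positive power whenever a subset of the loops is made softer than the rest. Hence every order is infrared finite, and the modes below $\Lambda$ change $\kappa$, $N_K$ and $M_K$ by amounts that vanish with $\Lambda$.

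Letting $\Lambda\to0$ shows that Eq. (9) holds with the true equilibrium averages. At low temperature $M_K\simeq-T\Delta/[\epsilon_K(\epsilon_K+2\Delta)]$ is nonzero, so $\kappa>0$.

### 3.3 Large phase variations and vortices

The expansion above does not include vortices. To treat them we take a background $\sqrt{n_0}\,e^{i\theta(\mathbf x)}$ with arbitrary $\theta$. Gaussian fluctuations $w$ about it have the action

$$
\beta\sum_{\mathbf k}\frac{|w_{\mathbf k}|^2}{\mathcal G_k}+\beta\Delta\,\mathrm{Re}\int d^2x\;e^{-2i\theta}w^2 .
$$

Here $\mathcal G_k=h_k/(\epsilon_k+\Delta)$ inside $\mathbf C$ and zero outside. The factor $h_k$ rises smoothly from zero to one at small $k$ and excludes the slow modes, so that $\Delta\mathcal G_k<1$.

The operator $A=\Delta\,\mathcal G^{1/2}e^{-2i\theta}\mathcal G^{1/2}$ is complex symmetric. In a basis adapted to its singular values $s_j$, each mode contributes a factor $(1-s_j^2)^{-1/2}$ to the Gaussian integral. The induced action is

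$$
S_1[\theta]=\tfrac12\mathrm{Tr}\ln(1-A^\dagger A)=-\sum_{p\ge1}\frac{1}{2p}\mathrm{Tr}(A^\dagger A)^p .
$$

Hölder's inequality for traces gives $\mathrm{Tr}(A^\dagger A)^p\le\mathrm{Tr}(\Delta\mathcal G)^{2p}$, with equality for constant $\theta$. Every term of $S_1[\theta]-S_1[0]$ is thus nonnegative. Keeping only $p=1$, we find

$$
S_1[\theta]-S_1[0]\ge\frac{\Delta^2}{2}\iint d^2x\,d^2x'\;\mathcal G(|\mathbf x-\mathbf x'|)^2\,\big[1-\cos2(\theta_{\mathbf x}-\theta_{\mathbf x'})\big], \tag{10}
$$

with equality up to terms of order $\Delta^4$.

By Eq. (5), the kernel has the non-oscillating tail $K\mathcal G_K^2/4\pi^3r^3$. The projector therefore induces a ferromagnetic $1/r^3$ hopping of pairs of atoms. As a check, we expand the cosine and use $\int d^2r\,(1-\cos\mathbf q\cdot\mathbf r)/r^3=2\pi q$. This gives $\kappa=2K\Delta^2\mathcal G_K^2/\pi^2$, in agreement with Eq. (8) for $\Delta\ll\epsilon_K$.

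For a vortex-antivortex pair of size $d$, the phase is a function of $\mathbf x/d$. With the $r^{-3}$ kernel the integral in Eq. (10) converges both at the cores and at infinity, so by scaling it is proportional to $d$. Large pairs are confined by a linear potential, and cannot disorder the low temperature state.

## 4 Results

### 4.1 Condensate fraction and first-order correlations

We integrate $G_u$ and the corrected $G_v=n_0/(Jk^2+\kappa k)$ over $\mathbf C$. To leading order in $T$, the depletion of the infinite system is

$$
n_{\mathbf C}-n_0=\frac1{\lambda^2}\Big[\ln\frac{K}{q_*}+\frac12\ln\Big(1+\frac{\epsilon_K}{2\Delta}\Big)\Big]. \tag{11}
$$

In a local model $q_*$ would be replaced by a wavenumber of order $1/L$, and the depletion would diverge. Here it is finite and of order $T\ln(1/T)$, so the condensate fraction $f_c$ is nonzero.

Let $\alpha=1/2\pi J=1/n_0\lambda^2$ be the usual decay exponent. The phase correlations are

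$$
\langle\theta_{\mathbf r}\theta_{\mathbf 0}\rangle=\alpha\int_0^\infty dq\,\frac{\mathcal J_0(qr)}{q+q_*},
$$

where $\mathcal J_0$ is the Bessel function. We write $(q+q_*)^{-1}=\int_0^\infty ds\,e^{-s(q+q_*)}$, integrate over $q$ and put $s=r\sinh\tau$. For $r$ much larger than $1/K$ and the healing length, this gives

$$
g^{(1)}(r)=f_c\exp\Big[\alpha\int_0^\infty d\tau\;e^{-q_*r\sinh\tau}\Big]. \tag{12}
$$

For $q_*r\ll1$ we recover $g^{(1)}\propto r^{-\alpha}$, while for $q_*r\gg1$ we have $g^{(1)}\simeq f_c(1+\alpha/q_*r)$. The local exponent is

$$
-\frac{d\ln g^{(1)}}{d\ln r}=\alpha\,q_*r\int_0^\infty d\tau\,\sinh\tau\;e^{-q_*r\sinh\tau}<\alpha ,
$$

where the inequality follows from $\sinh\tau<\cosh\tau$. A power law fit therefore underestimates $\alpha$, and overestimates the superfluid density inferred from it.

### 4.2 Superfluid fraction

References [1,2] compute $f_s=1-\chi_t(0)/\chi_l(0)$ from the transverse and longitudinal correlations of the momentum density $\mathbf p$. We divide the diagrams for $\chi$ into those that fall apart on cutting one phase line, and the rest.

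The latter are continuous at $q=0$ by the argument of section 3.2. By rotational symmetry they contribute equally to $\chi_l(0)$ and $\chi_t(0)$. To leading order their value is

$$
\beta\chi_t(0)=\beta\hbar^2\int_{\mathbf C}\frac{d^2k}{(2\pi)^2}\frac{k^2}{2}\big(N_k^2-M_k^2\big)=\frac{m}{\lambda^2}\ln\Big(1+\frac{\epsilon_K}{2\Delta}\Big)>0 .
$$

In the former, the vertex joining $\mathbf p$ to $\theta$ is of order $q$. At leading order $\mathbf p=\hbar n_0\nabla\theta$, which gives

$$
\beta\big[\chi_l(q)-\chi_t(q)\big]\simeq mn_0\,\frac{q}{q+q_*}. \tag{13}
$$

Higher orders change the coefficients, but the difference still vanishes as $q\to0$. The estimated $f_s$ therefore tends to zero as $L\to\infty$, even though the phase is more rigid than in a BKT superfluid.

Equation (13) also supplies the correction. A plot of $1/\beta(\chi_l-\chi_t)$ against $1/q$ is a straight line at this order. Its intercept is the inverse of the superfluid mass density, and the ratio of slope to intercept is $q_*$.

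### 4.3 The transition

To reach higher temperatures we assume a high cutoff, $K\xi\gg1$. Here $\xi=\hbar/\sqrt{2m\Delta}$, and $\Delta$ now refers to the quasicondensate density. The modes near the edge are then weakly coupled, and Eq. (10) gives their leading effect. The remainder of the action is local, and we describe it as usual by a stiffness $J$ and a vortex fugacity $z$ [18].

With a short distance cutoff $a$, the additional term is

$$
-\frac{y}{2a}\iint_{r>a}d^2x\,d^2x'\,\frac{\cos2(\theta_{\mathbf x}-\theta_{\mathbf x'})}{r^3},\qquad
y\big|_{a=\xi}\sim\frac{1}{4\pi^3(K\xi)^3}, \tag{14}
$$

where $r=|\mathbf x-\mathbf x'|$.

Increasing $a$ to $ae^{dl}$ multiplies each factor $e^{\pm2i\theta}$ by $e^{-2\alpha\,dl}$. For pairs with $a<r<ae^{dl}$, the angular average of $1-\cos(2\mathbf r\cdot\nabla\theta)$ is $a^2(\nabla\theta)^2$. These pairs add $\pi y\,dl\,(\nabla\theta)^2$ to the action density. Together with the Kosterlitz terms, the flow is

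$$
\frac{dy}{dl}=(1-4\alpha)y,\qquad
\frac{dz}{dl}=(2-\pi J)z,\qquad
\frac{dJ}{dl}=2\pi y-4\pi^3J^2z^2 . \tag{15}
$$

The edge generates other nonlocal terms, but they are irrelevant near $\alpha=1/4$. Chains with $2p$ pair operators have eigenvalue $1-4p\alpha$, and a $1/r^3$ coupling between currents or densities has eigenvalue at most $-1$.

Equation (15) shows that $y$ grows when $\alpha<1/4$, which is exactly the range in which vortices are bound. **The entire BKT line is therefore unstable.** Algebraic decay ends at a length of order $\xi\,y^{-1/(1-4\alpha)}$. As is usual in such calculations, we identify the flow to large $y$ with the ordered phase found in section 3.

Both perturbations are marginal at $\alpha=1/4$, so the transition can be treated within the same expansion. The analogous end point was left open in Ref. [15]. Setting $t=\pi J-2$, $Y=2\pi^2y$ and $Z=16\pi^2z^2$, we find to leading order

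$$
\frac{dt}{dl}=Y-Z,\qquad\frac{dY}{dl}=\frac{tY}{2},\qquad\frac{dZ}{dl}=-2tZ . \tag{16}
$$

Direct differentiation shows that

$$
Y_*\equiv(Y^4Z)^{1/5}\qquad\text{and}\qquad t^2-4Y-Z
$$

are conserved. Since $Y_*>0$, no trajectory can end on the BKT line $Y=Z=0$. There is instead a line of fixed points $t=0$, $Y=Z=Y_*$, similar to that of the XY model with fourfold anisotropy [19].

For initial values with $Y_0<Z_0$, the critical trajectory has $t_0>0$ and

$$
t_0^2=Z_0+4Y_0-5Y_* .
$$

Trajectories on one side flow to large $Y$, and those on the other to the vortex plasma. Linearising about the fixed point gives $d^2t/dl^2=\frac52Y_*t$. The correlation length consequently diverges as $|T-T_c|^{-\nu}$, with

$$
\nu=\Big(\frac{2}{5Y_*}\Big)^{1/2}\propto(K\xi)^{6/5}. \tag{17}
$$

Since $\alpha\simeq1/4$ at the fixed point, the condensate fraction vanishes as $(T_c-T)^{\nu/4}$. The critical temperature exceeds that of the model with $y=0$ by an amount proportional to $Y_*\propto(K\xi)^{-12/5}$.

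Thus condensation and phase rigidity share a single transition in the infinite PGPE system. The coincidence noted in Ref. [1] persists at every system size. In boxes of the size simulated there, the ordinary finite-size condensate [20] is also present and can account for it.

### 4.4 Size of the effect and its removal

The coldest 100 μm simulations in Ref. [1] have $4\times10^5$ atoms, $g=0.15$, 559 modes and $N_K\approx5$. These values give

$$
K\approx0.84\ \mu\text{m}^{-1},\qquad\Delta/\epsilon_K\approx17,\qquad q_*\approx0.12\ \mu\text{m}^{-1}.
$$

This estimate of $q_*$ from Eq. (8) is about twice $2\pi/L$. The projector should therefore reduce the phase variance of the lowest modes by a factor of roughly three. Near the transition we expect a much weaker effect, because $y$ is small and nearly marginal, so our results need not alter the transition temperature found there appreciably.

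The effect can be removed while keeping the projector. We replace $\epsilon_k$ in the outer part of $\mathbf C$ by a smooth function that diverges at the edge, so that $N_k\propto(K-k)^s$. The missing atoms are assigned to the $\mathbf I$ region.

The tail in Eq. (5) then decays as $r^{-3/2-s}$ and the pair hopping as $r^{-3-2s}$. The eigenvalue of $y$ becomes

$$
1-2s-4\alpha .
$$

The whole BKT line is stable precisely when $s\ge1/2$. Lattice regularisations such as that of Ref. [21] have no jump in $N_k$ and are not affected.

## 5 Conclusion

We have found that the BKT behaviour of the uniform two-dimensional PGPE holds over a finite range of distances. The projector produces a phase stiffness linear in wavenumber, whose coefficient is fixed by the normal and anomalous occupations at the cutoff. At large distances this term stabilises a true condensate, confines vortices linearly and defeats the usual calculation of the superfluid fraction.

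Equation (1) can be tested with existing codes, since $N_K$ and $M_K$ are ordinary ergodic averages once the phase of $c_{\mathbf 0}$ is removed. Equations (12) and (13) allow low temperature data to be corrected, and a soft edge restores the BKT phase. We have not treated trapped systems, or the transition when $K\xi$ is of order one.

## Appendix A: A proof at high density

Here we establish Eq. (1) directly from the ensemble of Eq. (2), without a formal expansion. We use units with $K=1$, and define

$$
\gamma=\frac{gT}{\epsilon_K},\qquad
a_{\mathbf q}=\frac{2}{L^2}\sum_{\substack{\mathbf k\in\mathbf C\setminus\{\mathbf 0\}\\ \mathbf k+\mathbf q\notin\mathbf C}}\frac1{k^2}.
$$

We prove that, as $L\to\infty$,

$$
\lim_{\mu\to\infty}N_{\mathbf q}=\frac{mT}{\hbar^2}\,\frac{1+o(1)}{q^2+\gamma a_{\mathbf q}}, \tag{A1}
$$

uniformly for $\gamma\le L^{-9/10}$ and nonzero $\mathbf q\in\mathbf C$.

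For small $q$, counting the modes in the crescent gives $a_{\mathbf q}\simeq q/\pi^2$. Hence $q_*=\gamma/\pi^2$, which is the limit $\Delta\to\infty$ of Eq. (8). Hohenberg's inequality would require $N_{\mathbf q}\ge mT/\hbar^2q^2$ in this limit. At $\gamma=L^{-9/10}$ the lowest mode violates it by a factor of order $L^{1/10}$.

### A.1 The high density limit

Put $n=\mu/U$, choose the phase so that $c_{\mathbf 0}>0$, and write $\psi=\sqrt n+u+iv$ with $\int v=0$. Let $\mathcal P$ be the projector onto $\mathbf C$ and $\mathcal Q=1-\mathcal P$. Up to a constant, the interaction energy is $\frac U2\|2\sqrt n\,u+u^2+v^2\|^2$, where $\|\cdot\|$ is the $L^2$ norm.

We change variables from $u$ to $\sigma=2\sqrt n\,u+\mathcal P(v^2)$, which has constant Jacobian. As $n\to\infty$ at fixed $\sigma$ and $v$, we have $u\to0$. The interaction tends to $\frac U2(\|\sigma\|^2+\|\mathcal Qv^2\|^2)$, and the polar Jacobian $c_{\mathbf 0}$ becomes a constant factor.

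The limit may be taken inside the integral at fixed $L$. The kinetic energy confines every mode except $c_{\mathbf 0}$, which the interaction confines, so fields with $\max|u|>n^{1/4}$ have weight $O(e^{-c\sqrt n})$. For the other fields, $\|2\sqrt n\,u+u^2+v^2\|\ge\sqrt n\|u\|-\|v^2\|$. Together with the kinetic energy of $v$, this gives an integrable bound.

The field $\sigma$ decouples. After rescaling $v$ by $(mT/\hbar^2)^{1/2}$, its weight is

$$
e^{-\frac12\|\nabla v\|^2-F},\qquad F=\frac\gamma4\|R\|^2,\qquad R=\mathcal Q(v^2),
$$

and $N_{\mathbf q}\to(mT/\hbar^2)\langle|v_{\mathbf q}|^2\rangle$.

### A.2 Gaussian estimates

Let $E_0$ denote the average with $F=0$. We write $A\lesssim B$ to mean $A\le C(\ln L)^cB$ for absolute constants $C$ and $c$. We use two standard inequalities:

- A polynomial $P$ of degree $d$ satisfies $(E_0|P|^r)^{1/r}\le(r-1)^{d/2}(E_0|P|^2)^{1/2}$ for $r\ge2$ [22].
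- A continuous function $f$ that is bounded above satisfies $\ln E_0e^{f}\le E_0\sup_h[f(v+h)-\frac12\|\nabla h\|^2]$, where $h$ has the same modes as $v$ [23].

The crescent for $\mathbf q$ contains $O(qL^2)$ modes, and these have $k\ge1/2$ when $q\le1/2$. Since also $L^{-2}\sum k^{-2}\lesssim1$, we have $a_{\mathbf q}\lesssim q$.

If $\mathbf p\notin\mathbf C$, one of $\mathbf k$ and $\mathbf p-\mathbf k$ has length greater than $1/2$. Therefore

$$
E_0|R_{\mathbf p}|^2=\frac2{L^2}\sum_{\mathbf k}\frac1{k^2|\mathbf p-\mathbf k|^2}\lesssim1,\qquad E_0R(\mathbf x)^2\lesssim1 .
$$

Wick's theorem gives $(vR)_{\mathbf q}=a_{\mathbf q}v_{\mathbf q}+B_{\mathbf q}$, where $B_{\mathbf q}$ is a Wick-ordered cubic. One of its three momenta lies in a crescent, so

$$
E_0|B_{\mathbf q}|^2\le\frac6{L^4}\sum_{\substack{\mathbf k_1+\mathbf k_2+\mathbf k_3=\mathbf q\\ \mathbf q-\mathbf k_1\notin\mathbf C}}\frac1{k_1^2k_2^2k_3^2}\lesssim q. \tag{A2}
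$$

### A.3 Comparison with the Gaussian ensemble

Let $\rho=e^{-F}/E_0e^{-F}$. Jensen's inequality for the denominator, and the second inequality above for the numerator, give

$$
\ln E_0\rho^2\le E_0\sup_h\Big[2F(v)-2F(v+h)-\tfrac12\|\nabla h\|^2\Big]. \tag{A3}
$$

Expanding the square in $F$ and dropping a positive term, we have

$$
2F(v)-2F(v+h)\le-2\gamma\int vRh-\gamma\int Rh^2 .
$$

To bound the last integral, split $h=h_<+h_>$ at the wavenumber $\delta=L^{-2/5}$, so that $h^2=h_>^2+h_<(h+h_>)$. The Cauchy-Schwarz inequality gives $|\int Rh^2|\le b\,\|\nabla h\|^2$, where

$$
b=\delta^{-2}\max|R|+2b_1,\qquad
b_1^2=\frac1{L^2}\sum_{0<k\le\delta}\;\sum_{\mathbf k'\in\mathbf C\setminus\{\mathbf 0\}}\frac{|R_{\mathbf k+\mathbf k'}|^2}{k^2k'^2}.
$$

Only $\mathbf k'$ in the crescent for $\mathbf k$ contribute, so $E_0b_1^2\lesssim\sum_{0<k\le\delta}k^{-1}\lesssim L^{8/5}$. Since $R$ is band limited, $\max|R|$ is at most a constant times its maximum over a grid of $O(L^2)$ points. Both terms of $b$ are thus of order $L^{4/5}$, up to logarithms. As $\gamma\le L^{-9/10}$, the moment inequality and Markov's inequality show that the Gaussian probability of $\gamma b>1/4$ falls faster than any power of $L$.

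When $\gamma b>1/4$ we bound the supremum in Eq. (A3) by $2F(v)$, which contributes $o(1)$ to the average. Otherwise it is at most $4\gamma^2\sum_{\mathbf q}|(vR)_{\mathbf q}|^2/q^2$. Using Eq. (A2) and $a_{\mathbf q}\lesssim q$, we conclude that

$$
r\equiv2+\ln E_0\rho^2\lesssim1+\gamma^2L^2\lesssim L^{1/5}.
$$

Hölder's inequality, with interpolation between $E_0\rho=1$ and $E_0\rho^2$, now transfers Eq. (A2) to the interacting ensemble:

$$
\langle|B_{\mathbf q}|^2\rangle\le(E_0\rho^2)^{1/r}\big(E_0|B_{\mathbf q}|^{2r}\big)^{1/r}\le Cr^3E_0|B_{\mathbf q}|^2\lesssim L^{3/5}q. \tag{A4}
$$

### A.4 The mode occupations

Integration by parts in the interacting ensemble gives the exact relation

$$
(q^2+\gamma a_{\mathbf q})\langle|v_{\mathbf q}|^2\rangle+\gamma\,\mathrm{Re}\langle v_{\mathbf q}^*B_{\mathbf q}\rangle=1 .
$$

Call the first term $x^2$. By the Cauchy-Schwarz inequality, Eq. (A4) and $q\ge2\pi/L$,

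$$
|x^2-1|\le x\,\frac{\gamma}{q}\langle|B_{\mathbf q}|^2\rangle^{1/2}\lesssim x\,L^{-9/10+3/10+1/2}=x\,L^{-1/10}.
$$

Hence $x\to1$ uniformly, which proves Eq. (A1).
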